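\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\mathit{Opt}}

\begin{document}

\title{Differential Privacy and Quantitative Information Flow on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Differential privacy limits the probability that an observer guesses the
input of a mechanism in one try. Alvim, Andr\'es, Chatzikokolakis and
Palamidessi found the optimal limit for pure $\epsilon$-differential privacy,
a uniform prior, and an adjacency graph that is distance-regular or VT$^+$.

We show that for every graph and every prior the optimum lies between
$\tau/(1+e^{-\epsilon})$ and $\tau$, where $\tau$ is a fractional covering
number, and that the factor $1+e^{-\epsilon}$ is best possible for every
$\epsilon$. This determines the maximum min-entropy leakage on any graph to
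within one bit, and the leakage per individual exactly as the database grows.
For $(\epsilon,\delta)$-differential privacy we prove that the optimum is
exactly $\delta+(1-\delta)\tau$ on a class of graphs and priors that contains
all those of Alvim et al. We also show that the leakage bound is tight for
Shannon entropy, up to $O(\log\log n)$ bits on any graph with $n$ vertices.
Finally, on distance-regular graphs with the uniform prior, we find an optimal
$(\epsilon,\delta)$-private mechanism for every gain function that decreases
with the distance.
\end{abstract}

\section{Introduction}

A curator who answers statistical queries protects the participants by
randomizing the answers. Differential privacy~\cite{Dwork} requires that two
\emph{adjacent} inputs produce each outcome with probabilities that differ by
a factor of at most $e^\epsilon$. The inputs thus form a graph, and the
mechanism is a channel whose rows vary slowly along the edges. Quantitative
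information flow asks how likely it is that an observer of the channel
guesses the input in one try~\cite{Smith}. This probability measures leakage
when the input is the database, and utility when the input is the true answer
to the query.

Alvim, Andr\'es, Chatzikokolakis and Palamidessi~\cite[Theorem~1]{AACP} proved
that, for a uniform input and a graph that is distance-regular or VT$^+$ (a
form of vertex-transitivity), the largest possible probability of a correct
guess is
\begin{equation}\label{eq:old}
\frac{1}{\sum_d n_d\,e^{-\epsilon d}},
\end{equation}
where $n_d$ is the number of vertices at distance $d$ from a given one.

Such symmetry is easily lost. For example, if two databases are adjacent only
when one is obtained from the other by adding an individual, the graph is in
general not even regular. Moreover, every connected graph is the graph of
answers of some query. Later work gives the exact optimum when two linear
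systems, determined by the graph and the prior, have nonnegative
solutions~\cite{ECP13,ECP14}. For arbitrary graphs there is a bound in terms
of the diameter~\cite{ERZZ}, which can exceed the true leakage by an
arbitrarily large factor. One can always write the optimum as a linear program
over all channel matrices, but for databases its size is exponential in the
number of individuals. This leaves the following questions.
\begin{enumerate}
\item What replaces (\ref{eq:old}) for an arbitrary graph and prior, and how
tight is it?
\item What replaces (\ref{eq:old}) under $(\epsilon,\delta)$-differential
privacy?
\item Can the resulting bound on leakage be lowered if we use Shannon entropy?
\item What is the optimal mechanism when a close guess also has some value?
\end{enumerate}
For a prior $\pi$, let $\tau(\pi)$ be the least total mass of a vector
$y\ge0$ such that $\sum_z y_z\,e^{-\epsilon d(x,z)}\ge\pi_x$ at every vertex
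$x$. In the setting of~\cite{AACP} it equals (\ref{eq:old}). Our results are
as follows.
\begin{itemize}
\item For every graph and prior, the optimal probability of a correct guess
lies between $\tau(\pi)/(1+e^{-\epsilon})$ and $\tau(\pi)$
(Theorem~\ref{thm:main}). One might hope that it always equals $\tau(\pi)$.
This is false, and the factor cannot be improved for any $\epsilon$, even for
trees with the uniform prior (Theorem~\ref{thm:sharp}). The loss does not grow
with the number of individuals, so $\tau$ gives the exact asymptotic leakage
per individual (Theorem~\ref{thm:product}).
\item Under $(\epsilon,\delta)$-differential privacy the optimum is exactly
$\delta+(1-\delta)\tau(\pi)$ in all the cases solved for $\delta=0$
in~\cite{AACP,ECP13}. On every graph, we determine the best success
probability that can be guaranteed for all inputs, in closed form and up to
the factor $1+e^{-\epsilon}$ (Theorem~\ref{thm:main}).
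\item On every graph with $n$ vertices, the maximum Shannon leakage is within
$O(\log\log n)$ bits of the maximum min-entropy leakage
(Theorem~\ref{thm:shannon}).
\item On distance-regular graphs with the uniform prior, we find the exact
optimal utility for all $(\epsilon,\delta)$ and all gains that decrease with
the distance (Theorem~\ref{thm:gain}). Gains based on a metric were proposed
as future work in~\cite{AACP}.
\end{itemize}
All the domains in this paper are finite.

\section{Preliminaries}

\subsection{Adjacency graphs and differential privacy}

Let $G=(\cala,\sim)$ be an undirected graph with $n$ vertices and distance
$d$, with $d=\infty$ between different components. We fix $\epsilon>0$ and
$0\le\delta\le1$, and we write
\[
q=e^{-\epsilon},\qquad q^\infty=0,\qquad (t)_+=\max(t,0).
\]
A \emph{channel} is a stochastic matrix $M$ with rows indexed by $\cala$. It
is \emph{square} if its columns are also indexed by $\cala$. We write $M_x$
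for row $x$, regarded as a distribution.

\begin{definition}
A channel $M$ satisfies $(\epsilon,\delta)$-differential privacy, or is
$(\epsilon,\delta)$-d.p., if $M_x(B)\le e^\epsilon M_{x'}(B)+\delta$ for all
$x\sim x'$ and all sets $B$ of columns. Equivalently,
\[
\sum_b\,(M_{x,b}-e^\epsilon M_{x',b})_+\le\delta
\qquad\text{for all }x\sim x'.
\]
When $\delta=0$ we say that $M$ is $\epsilon$-d.p.
\end{definition}

The property is preserved when columns are added together. Also, a convex
combination $\sum_j\beta_jM^j$ of $(\epsilon,\delta_j)$-d.p.\ channels is
$(\epsilon,\sum_j\beta_j\delta_j)$-d.p.

Databases give rise to Cartesian powers. Suppose that each of $u$ individuals
has a value in a graph $H$, whose edges are the pairs of values to be
protected. The database graph $H^u$ consists of the $u$-tuples of values. Two
tuples are adjacent if they differ in exactly one position, and there by an
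edge of $H$. In~\cite{AACP}, $H$ is the clique $K_v$ on $v$ values, one of
which stands for absence.

\subsection{Min-entropy and the optimal guessing probability}

Let the input $A$ have prior $\pi$, and let $B$ be the output of $M$.
Following~\cite{Smith}, the a posteriori min-entropy and the leakage are
defined by
\[
2^{-H_\infty(A|B)}=\sum_b\max_x\pi_xM_{x,b},\qquad
I_\infty(A;B)=\log_2\frac{2^{-H_\infty(A|B)}}{\max_x\pi_x}.
\]
We denote by $\Opt_{\epsilon,\delta}(\pi)$ the maximum of $2^{-H_\infty(A|B)}$
over all $(\epsilon,\delta)$-d.p.\ channels. Adding together the columns that
lead to the same best guess shows that
\begin{equation}\label{eq:square}
\Opt_{\epsilon,\delta}(\pi)=\max_M\sum_z\pi_zM_{z,z},
\end{equation}
where $M$ ranges over the square $(\epsilon,\delta)$-d.p.\ channels. Over the
same channels, we define the worst-case analogue
$W_{\epsilon,\delta}=\max_M\min_zM_{z,z}$.

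The leakage of $M$ is at most $\log_2\sum_b\max_xM_{x,b}$, with equality for
the uniform prior $\one/n$~\cite{BCP}. Hence the maximum leakage, over all
priors and all $(\epsilon,\delta)$-d.p.\ channels, is
\[
L_{\epsilon,\delta}(G)=\log_2\bigl(n\,\Opt_{\epsilon,\delta}(\one/n)\bigr).
\]

\section{Graph covers and packings}

This section introduces the objects that take the place of symmetry. Let
$\Phi$ be the symmetric matrix with entries $\Phi_{x,z}=q^{d(x,z)}$. Its row
sums are
\[
S_x=\sum_z\Phi_{x,z}=\sum_d n_d(x)\,e^{-\epsilon d},
\]
where $n_d(x)$ counts the vertices at distance $d$ from $x$. By the triangle
inequality, each column of $\Phi$ changes by a factor of at most $e^\epsilon$
along an edge. We write $|y|$ for the sum of the entries of a vector $y$, and
we compare vectors entrywise.

\begin{definition}
A \emph{cover} of a vector $\pi\ge0$ is a vector $y\ge0$ with $\Phi y\ge\pi$.
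A \emph{packing} is a vector $w\ge0$ with $\Phi w\le\one$. We set
\[
\tau(\pi)=\min\{|y|:y\text{ is a cover of }\pi\}
=\max\{\pi\cdot w:w\text{ is a packing}\}
\]
and $\kappa(G)=\tau(\one)=n\,\tau(\one/n)$.
\end{definition}

The two expressions for $\tau$ agree by linear programming duality. The cases
in which the constraints hold with equality were singled out in~\cite{ECP13}.

\begin{definition}
A prior $\pi$ is \emph{regular} if $\pi=\Phi y$ for some $y\ge0$. The graph is
\emph{balanced} (for the given $\epsilon$) if $\Phi w=\one$ for some $w\ge0$.
\end{definition}

\begin{proposition}\label{prop:tau}
\begin{enumerate}
\item[(i)] If $\Phi w=\one$ and $\Phi y=\pi$ with $w,y\ge0$, then
$\tau(\pi)=|y|=\pi\cdot w$. In particular, on a balanced graph the uniform
prior is regular and $\kappa(G)=|w|$.
\item[(ii)] If the numbers $n_d(x)$ do not depend on $x$, then $G$ is balanced
and $\tau(\one/n)$ equals (\ref{eq:old}). This covers all distance-regular,
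VT$^+$ and vertex-transitive graphs.
\item[(iii)] A tree with all degrees at most $e^\epsilon+1$ is balanced, and
has $\kappa=1+(n-1)\tanh(\epsilon/2)$.
\item[(iv)] For every graph $H$ and prior $\pi$ on $H$, we have
$\tau(\pi^{\otimes u})=\tau(\pi)^u$ on $H^u$, and $\kappa(H^u)=\kappa(H)^u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The cover $y$ and the packing $w$ have the same value, since
$\pi\cdot w=y\cdot\Phi w=|y|$. For the uniform prior take $y=w/n$.

(ii) Take $w=\one/S$, where $S$ is the common row sum of $\Phi$.

(iii) Take $w_z=1-\deg(z)\,q/(1+q)\ge0$. Fix $x$. An edge whose endpoint
farther from $x$ is $z$ contributes $(1+q)q^{d(x,z)-1}$ to
$\sum_a\Phi_{x,a}\deg(a)$, and each $z\ne x$ arises from exactly one edge.
Hence $(\Phi w)_x=S_x-(S_x-1)=1$. Finally,
$|w|=n-2(n-1)q/(1+q)=1+(n-1)\tanh(\epsilon/2)$.

(iv) The matrix of $H^u$ is $\Phi^{\otimes u}$. Tensor powers of an optimal
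cover and of an optimal packing are a cover and a packing with the same value.
\qed
\end{proof}

\section{Deriving the bounds from the graph structure}

We compare the diagonals of private channels with packings, in two steps.
First we show that every private channel obeys one linear inequality per
vertex. Then we show that every packing, after a small rescaling, can be
completed to a private channel.

The difficulty in the first step is the term $\delta$. If we charged it
separately to each column, the errors would add up over all the columns.
Instead we send all the columns along one spanning tree, so that each edge is
charged only once.

\begin{lemma}\label{lem:row}
Let $M$ be a square $(\epsilon,\delta)$-d.p.\ channel. For every vertex $x$,
\begin{equation}\label{eq:row}
\sum_z\Phi_{x,z}\,(M_{z,z}-\delta)\le1-\delta .
\end{equation}
\end{lemma}

\begin{proof}
Only the component of $x$ contributes to the sum, so let $a$ and $z$ range
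over that component. For each $a\ne x$ choose a neighbor $p(a)$ that is closer
to $x$, and put $s_a(z)=(M_{a,z}-e^\epsilon M_{p(a),z})_+$. Then
$\sum_zs_a(z)\le\delta$. Since $\Phi_{x,p(a)}=e^\epsilon\Phi_{x,a}$, we have
\[
\Phi_{x,a}M_{a,z}-\Phi_{x,p(a)}M_{p(a),z}\le\Phi_{x,a}\,s_a(z).
\]
Add these inequalities for $a=z,p(z),p(p(z)),\dots$ until $x$ is reached. The
left side telescopes, and all the $s_a(z)$ are nonnegative, so
\[
\Phi_{x,z}M_{z,z}-M_{x,z}\le\sum_{a\ne x}\Phi_{x,a}\,s_a(z).
\]
Summing over $z$ gives $\sum_z\Phi_{x,z}M_{z,z}\le1+\delta(S_x-1)$, which is
(\ref{eq:row}). \qed
\end{proof}

For the second step, consider a packing $w$. The columns $w_z\Phi_{\cdot,z}$
satisfy the privacy constraints, but the rows may sum to less than $1$.
Normalizing the rows could double $\epsilon$. We put the missing mass in a new
column instead, and we scale the others just enough to make that column
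private too.

\begin{lemma}\label{lem:complete}
For every packing $w$ there is a square $(\epsilon,\delta)$-d.p.\ channel $M$
with
\[
M_{z,z}\ge\delta+(1-\delta)\,\frac{w_z}{1+q}\qquad\text{for all }z.
\]
If $\Phi w=\one$, the divisor $1+q$ can be omitted.
\end{lemma}

\begin{proof}
Let $\varphi=\Phi w\le\one$. Define a channel $N$ with columns
$\cala\cup\{\bot\}$ by
\begin{equation}\label{eq:mech}
N_{x,z}=\frac{w_z\Phi_{x,z}}{1+q},\qquad
N_{x,\bot}=1-\frac{\varphi_x}{1+q}.
\end{equation}
Only the column $\bot$ needs to be checked. If $x\sim x'$ then
$\varphi_{x'}\ge q\varphi_x$. Using $(e^\epsilon-q)/(1+q)=e^\epsilon-1$, we
get
\[
e^\epsilon N_{x,\bot}-N_{x',\bot}
=e^\epsilon-1-\frac{e^\epsilon\varphi_x-\varphi_{x'}}{1+q}
\ge(e^\epsilon-1)(1-\varphi_x)\ge0 .
\]
Thus $N$ is $\epsilon$-d.p. Add the column $\bot$ to any other column to
obtain a square channel $N'$. If $\Phi w=\one$, take instead
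$N'_{x,z}=w_z\Phi_{x,z}$, which is already stochastic. The identity matrix $I$
is $(\epsilon,1)$-d.p., so in both cases $M=\delta I+(1-\delta)N'$ has the
required properties. \qed
\end{proof}

The two lemmas yield the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be any graph and $\pi$ any prior.
\begin{enumerate}
\item[(a)] For pure differential privacy,
\[
\frac{\tau(\pi)}{1+e^{-\epsilon}}\le\Opt_{\epsilon,0}(\pi)\le\tau(\pi).
\]
\item[(b)] For every $\delta$ and every cover $y$ of $\pi$,
\[
\delta+(1-\delta)\frac{\tau(\pi)}{1+e^{-\epsilon}}
\le\Opt_{\epsilon,\delta}(\pi)\le(1-\delta)|y|+\delta\,|\Phi y| .
\]
\item[(c)] If $G$ is balanced and $\pi$ is regular, then
$\Opt_{\epsilon,\delta}(\pi)=\delta+(1-\delta)\tau(\pi)$. In particular, if the
numbers $n_d(x)=n_d$ do not depend on $x$, then
\[
\Opt_{\epsilon,\delta}(\one/n)
=\delta+\frac{1-\delta}{\sum_dn_d\,e^{-\epsilon d}} .
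\]
\item[(d)] For every $\delta$, with $S=\max_x\sum_dn_d(x)\,e^{-\epsilon d}$,
\[
\delta+\frac{1-\delta}{(1+e^{-\epsilon})\,S}\le W_{\epsilon,\delta}
\le\delta+\frac{1-\delta}{S}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m\ge0$ be the diagonal of a square $(\epsilon,\delta)$-d.p.\ channel.
Lemma~\ref{lem:row} says that $\Phi m\le(1-\delta)\one+\delta\,\Phi\one$.
Therefore, for any cover $y$,
\[
\pi\cdot m\le\Phi y\cdot m=y\cdot\Phi m\le(1-\delta)|y|+\delta\,|\Phi y| .
\]
By (\ref{eq:square}) this is the upper bound in (b). The lower bound is
Lemma~\ref{lem:complete}, applied to a packing with $\pi\cdot w=\tau(\pi)$.
Part (a) is the case $\delta=0$, with an optimal cover.

For (c), take $w,y\ge0$ with $\Phi w=\one$ and $\Phi y=\pi$. Then $|\Phi y|=1$,
and $|y|=\pi\cdot w=\tau(\pi)$ by Proposition~\ref{prop:tau}(i). So the upper
bound in (b) is $\delta+(1-\delta)\tau(\pi)$, and the last sentence of
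Lemma~\ref{lem:complete} shows that it is attained. The special case follows
from Proposition~\ref{prop:tau}(ii).

For (d), Lemma~\ref{lem:row} gives $(\min_zm_z-\delta)S_x\le1-\delta$ for all
$x$. For the lower bound, apply Lemma~\ref{lem:complete} to the packing
$\one/S$. \qed
\end{proof}

The upper bound in (a) is attained in the cases covered by (c). We now show
that the lower bound is tight as well.

\begin{theorem}\label{thm:sharp}
For every $\epsilon>0$, the infimum of
$\Opt_{\epsilon,0}(\one/n)/\tau(\one/n)$ over all finite trees is
$1/(1+e^{-\epsilon})$.
\end{theorem}

\begin{proof}
Fix integers $h,\ell\ge1$ and let $k=\lceil e^{\epsilon\ell}\rceil\ge2$, so
that $1\le kq^\ell\le1+q^\ell$. Take the complete $k$-ary tree of height $h$
and replace each edge by a path of length $\ell$. We call the original
vertices \emph{nodes}. There are $k^j$ nodes at level $j$, and the leaves are
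the nodes at level $h$.

\smallskip\noindent\emph{A large packing.}
Let $w$ be the indicator vector of the leaves. Let $x$ lie on the path from a
node of level $j$ to one of its children, at distance $t\in[0,\ell]$ from the
former. There are $k^{h-j-1}$ leaves below that child, each at distance
$(h-j)\ell-t$ from $x$. For any other leaf, the highest vertex on its path to
$x$ is a node of some level $i\le j$. For each $i$ there are at most $k^{h-i}$
such leaves, each at distance $(h-i)\ell+(j-i)\ell+t$ from $x$. Since
$q^{\ell-t}+q^t\le1+q^\ell$, we obtain
\[
(\Phi w)_x\le(kq^\ell)^h\Bigl(q^{\ell-t}+\frac{q^t}{1-q^\ell}\Bigr)
\le\frac{(1+q^\ell)^{h+1}}{1-q^\ell}=:\Gamma .
\]
So $w/\Gamma$ is a packing, and $n\,\tau(\one/n)\ge k^h/\Gamma$.

\smallskip\noindent\emph{A bound for all channels.}
Let $M$ be square and $\epsilon$-d.p. For a node $x$, let $B_x$ be the vertex
set of the subtree rooted at $x$. Let $a_j$ be the average of $M_x(B_x)$ over
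the nodes of level $j$, so that $a_0=1$. Let the node $x'$ be a child of $x$,
and let $p$ be the vertex just before $x'$ on the path from $x$. We apply
privacy to the event $B_{x'}$ from $x$ to $p$, and to its complement on the
last edge:
\begin{gather*}
M_p(B_{x'})\le e^{\epsilon(\ell-1)}M_x(B_{x'})\le qk\,M_x(B_{x'}),\\
1-M_{x'}(B_{x'})\ge q\bigl(1-M_p(B_{x'})\bigr).
\end{gather*}
Hence $M_{x'}(B_{x'})\le1-q+q^2k\,M_x(B_{x'})$. The $k$ sets $B_{x'}$ are
disjoint subsets of $B_x$, so averaging gives $a_{j+1}\le1-q+q^2a_j$. By
induction,
\[
a_j\le\frac1{1+q}+q^{2j}.
\]
If $x$ has level $h-1$ and $z\in B_x$, then $d(x,z)\le\ell$, and so
$M_{z,z}\le kM_{x,z}$. At most $\ell(1+k+\dots+k^{h-1})\le2\ell k^{h-1}$
vertices lie in none of these sets $B_x$. Therefore
$\sum_zM_{z,z}\le k^ha_{h-1}+2\ell k^{h-1}$.

\smallskip
Combining the two estimates,
\[
\frac{\Opt_{\epsilon,0}(\one/n)}{\tau(\one/n)}
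\le\Gamma\Bigl(\frac1{1+q}+q^{2h-2}+\frac{2\ell}{k}\Bigr).
\]
Let $\ell\to\infty$, so that $\Gamma\to1$ and $\ell/k\to0$, and then let
$h\to\infty$. The reverse inequality is Theorem~\ref{thm:main}(a). \qed
\end{proof}

In view of parts (a) and (c), one could expect $\delta+(1-\delta)\tau(\pi)$ to
bound $\Opt_{\epsilon,\delta}(\pi)$ on every graph, at least up to a constant
factor. It does not.

\begin{proposition}\label{prop:fail}
Let $0<\delta\le1/4$ and $e^\epsilon=2(1-\delta)$. On the complete binary tree
of height $h$ we have $\tau(\one/n)\le(1-\delta)^h$, whereas
$\Opt_{\epsilon,\delta}(\one/n)\ge1/4$.
\end{proposition}

\begin{proof}
The mass $e^{\epsilon h}/n\le(1-\delta)^h$ placed at the root is a cover. Let
$U_x$ be the uniform distribution on the leaves of the subtree rooted at $x$.
Define $M_x=U_x$ at the root, and $M_x=(1-q)U_x+qM_p$ when $x$ has parent $p$.
Put $\rho=(2-2q)/(2-q)$. Since $q\le2/3$, we have $1/2\le\rho\le1$. From
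$U_p\ge U_x/2$ and $1-q+q\rho/2=\rho$ we get, by induction, $M_x\ge\rho U_x$
for all $x$. Now $M_p\le e^\epsilon M_x$, and
\[
M_x-e^\epsilon M_p=(1-q)U_x-(e^\epsilon-q)M_p
\le\Bigl(1-q-(e^\epsilon-q)\frac\rho2\Bigr)U_x=\rho\delta\,U_x .
\]
So $M$ is $(\epsilon,\delta)$-d.p. More than half of the vertices are leaves,
and each leaf $z$ has $M_{z,z}\ge\rho\ge1/2$. \qed
\end{proof}

\section{Application to leakage}

Here the input of the channel is the database. We start with the domain
$K_v^u$ of~\cite{AACP}, where $n_d=\binom ud(v-1)^d$ and so
$\sum_dn_dq^d=(1+(v-1)q)^u$. Theorem~\ref{thm:main}(c) gives the following.

\begin{corollary}
The maximum leakage of an $(\epsilon,\delta)$-d.p.\ mechanism on databases with
$u$ individuals and $v$ values is
\[
L_{\epsilon,\delta}(K_v^u)=\log_2\Bigl(\delta\,v^u+(1-\delta)
\Bigl(\frac{v\,e^\epsilon}{v-1+e^\epsilon}\Bigr)^{u}\Bigr).
\]
\end{corollary}

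For an arbitrary graph of values, Theorem~\ref{thm:main}(a) and
Proposition~\ref{prop:tau}(iv) immediately give the next result. Its bounds
are computed from $H$ alone, and they differ by less than one bit for all $u$.

\begin{theorem}\label{thm:product}
For every graph $H$ and every $u\ge1$,
\[
u\log_2\kappa(H)-\log_2(1+e^{-\epsilon})\le L_{\epsilon,0}(H^u)
\le u\log_2\kappa(H).
\]
Likewise, $\tau(\pi)^u/(1+e^{-\epsilon})\le\Opt_{\epsilon,0}(\pi^{\otimes u})
\le\tau(\pi)^u$ for every prior $\pi$ on $H$.
\end{theorem}

It follows that $\log_2\kappa$ is the least bound on the leakage that adds up
over individuals. Indeed, if $F(G)\ge L_{\epsilon,0}(G)$ for all $G$ and
$F(H^u)\le uF(H)$ for all $u$, then
$F(H)\ge\lim_uL_{\epsilon,0}(H^u)/u=\log_2\kappa(H)$. The leakage itself is not
additive: by Theorem~\ref{thm:sharp} there are trees $H$ with
$L_{\epsilon,0}(H)<\log_2\kappa(H)$, and then
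$L_{\epsilon,0}(H^u)>uL_{\epsilon,0}(H)$ for large $u$.

\begin{example}
Suppose that adjacency means adding or removing one individual, who has one of
$k$ values. Then $H$ is a star with $k$ leaves, centered at the value
``absent'', and
\[
L_{\epsilon,0}(H^u)=u\log_2\min\{e^\epsilon,\ 1+k\tanh(\epsilon/2)\}.
\]
To see this, note that the second term is the minimum exactly when
$k\le e^\epsilon+1$. In that case $H$ is balanced, and
Proposition~\ref{prop:tau}(iii) applies. Otherwise, the mass $e^\epsilon$ at
the center covers $\one$, so $\kappa(H)\le e^\epsilon$. Let the center report
a uniformly random leaf. Let each leaf report itself with probability
$e^\epsilon/k$, and each other leaf with probability $(1-e^\epsilon/k)/(k-1)$,
which lies in $[q/k,\,1/k]$. This channel is $\epsilon$-d.p.\ and has trace
$e^\epsilon$. In both cases, an optimal channel applied independently to each
individual attains the upper bound of Theorem~\ref{thm:product}.
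\end{example}

We now turn to Shannon entropy. Let $C_\epsilon(G)$ be the supremum of the
Shannon mutual information $I(A;B)$, in bits, over all priors and all
$\epsilon$-d.p.\ channels. To bound it from below, we turn a packing into a
set of inputs that a private channel identifies almost without error.

\begin{lemma}\label{lem:code}
Let $\Lambda=\ln(6n^2)$ and $0<\gamma\le1/2$. There are a set
$\calc\subseteq\cala$ with $|\calc|\ge\gamma^4\kappa(G)/(32\Lambda^2)$ and an
$\epsilon$-d.p.\ channel $M$ on $G$, with columns $\calc\cup\{\bot\}$, such
that $M_{z,z}\ge1-2\gamma$ for all $z\in\calc$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(G)$, $\theta=\gamma^2/(2\Lambda)$ and $\rho=\theta^2/4$.
The required size is $\rho\kappa/2$. If $\rho\kappa<1$, a single vertex and a
constant channel suffice, so assume $\rho\kappa\ge1$.

\smallskip\noindent\emph{The set.}
Take a packing $w$ with $|w|=\kappa$, and note that $w\le\one$. Put each $z$ in
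a set $R$ independently with probability $\rho w_z$. Call two distinct
vertices $z,z'$ \emph{close} if $\Phi_{z,z'}>\theta^2$. The number $P$ of
unordered close pairs in $R$ satisfies
\[
\mathbb E\,P\le\frac{\rho^2}{2\theta^2}\sum_{z,z'}w_zw_{z'}\Phi_{z,z'}
\le\frac{\rho\kappa}8 .
\]
For each $x$, let $Y_x$ be the sum of $\Phi_{x,z}/\theta$ over the $z\in R$
with $\Phi_{x,z}\le\theta$. This is a sum of independent variables in $[0,1]$,
with mean at most $\rho/\theta\le1/4$. Thus
$\mathbb E\,e^{Y_x}\le e^{(e-1)/4}<2$, and $\Pr[Y_x>\Lambda]\le1/(3n^2)$. So
the event $\mathcal E$ that $Y_x\le\Lambda$ for all $x$ fails with probability
at most $1/(3n)$. Since $|R|\le n$,
\[
\mathbb E\bigl[(|R|-P)\,1_{\mathcal E}\bigr]
\ge\rho\kappa-\frac13-\frac{\rho\kappa}8\ge\frac{\rho\kappa}2 .
\]
Fix an outcome in $\mathcal E$ with $|R|-P\ge\rho\kappa/2$, and obtain $\calc$
by deleting one vertex from each close pair. As
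$\Phi_{z,z'}\ge\Phi_{x,z}\Phi_{x,z'}$, for each $x$ at most one $z\in\calc$
has $\Phi_{x,z}>\theta$. Hence, if $z(x)$ is a point of $\calc$ nearest to $x$,
\begin{equation}\label{eq:tail}
\sum_{z\in\calc\setminus\{z(x)\}}\Phi_{x,z}\le\theta\Lambda=\frac{\gamma^2}2 .
\end{equation}

\noindent\emph{The channel.}
For $z\in\calc$ let $f_z(x)=\Phi_{x,z}/(\gamma+\Phi_{x,z})$. Both $f_z$ and
$1-f_z$ change by a factor of at most $e^\epsilon$ along an edge. Put
$M_{x,z}=(1-\gamma)f_z(x)$ and $M_{x,\bot}=1-\sum_{z\in\calc}M_{x,z}$. Then
$M_{z,z}=(1-\gamma)/(1+\gamma)\ge1-2\gamma$, and it remains to check the
column $\bot$.

Fix $x$, let $z_0=z(x)$, and for any vertex $a$ let
$\sigma(a)=\sum_{z\in\calc\setminus\{z_0\}}M_{a,z}$. Then
\[
M_{a,\bot}=(1-\gamma)\bigl(1-f_{z_0}(a)\bigr)+\bigl(\gamma-\sigma(a)\bigr).
\]
By (\ref{eq:tail}) we have $\sigma(x)\le\gamma/2$, so $M_{x,\bot}\ge0$. If
$x'\sim x$, then
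\[
\gamma-\sigma(x')\le\gamma-q\,\sigma(x)\le e^\epsilon\bigl(\gamma-\sigma(x)\bigr),
\]
because the last inequality is equivalent to $\sigma(x)\le\gamma/(1+q)$. Thus
$M_{x',\bot}\le e^\epsilon M_{x,\bot}$. Since $x$ and $x'$ were arbitrary
neighbors, $M$ is $\epsilon$-d.p. \qed
\end{proof}

\begin{theorem}\label{thm:shannon}
For every graph with $n\ge2$ vertices and every $\epsilon>0$,
\[
\log_2\kappa(G)-6\log_2\ln(6n^2)-8\le C_\epsilon(G)\le L_{\epsilon,0}(G)
\le\log_2\kappa(G).
\]
In particular, for fixed $v\ge2$,
\[
C_\epsilon(K_v^u)=u\log_2\frac{v\,e^\epsilon}{v-1+e^\epsilon}-O(\log u).
\]
\end{theorem}

\begin{proof}
Given $M$, let $Q$ be the distribution with $Q_b$ proportional to
$\max_xM_{x,b}$. In terms of the Kullback--Leibler divergence,
$I(A;B)\le\sum_x\pi_x\,\mathrm{KL}(M_x\|Q)\le\log_2\sum_b\max_xM_{x,b}$.
Together with Theorem~\ref{thm:main}(a), this gives the upper bounds.

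For the lower bound, apply Lemma~\ref{lem:code} with $\gamma=1/\Lambda$, and
let $A$ be uniform on $\calc$. By Fano's inequality,
$I(A;B)\ge\log_2|\calc|-2\gamma\log_2n-1$. Here
$\log_2|\calc|\ge\log_2\kappa(G)-6\log_2\Lambda-5$ and
$2\gamma\log_2n\le\log_2e<2$. \qed
\end{proof}

\section{Application to utility}

As in~\cite{AACP}, we consider oblivious mechanisms, which apply a channel to
the true answer $f(x)$ of a query $f$. Two distinct answers are adjacent if
they come from adjacent databases. The mechanism is $(\epsilon,\delta)$-d.p.\
exactly when the channel is $(\epsilon,\delta)$-d.p.\ on this graph of answers.
Every connected graph arises in this way: take a walk $a_0,\dots,a_u$ that
uses all its edges, and let $f(x)=a_i$ when $i$ individuals are present in $x$.

With the binary gain, which rewards only the exact answer, the optimal utility
for the prior $\pi$ on answers is $\Opt_{\epsilon,\delta}(\pi)$. Hence
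Theorem~\ref{thm:main}(a) bounds the utility for every query and every prior.
The mechanism (\ref{eq:mech}), built from an optimal packing, achieves at
least the fraction $e^\epsilon/(1+e^\epsilon)$ of that bound.

We now allow a gain $g_{d(x,z)}$ for guessing $z$ when the answer is $x$, where
$g_0\ge g_1\ge\cdots$. We take the uniform prior, and we absorb the user's
guess into the channel. So $M$ is square, and its utility is
\[
\mathcal U(M)=\frac1n\sum_{x,z}M_{x,z}\,g_{d(x,z)} .
\]
Let $G$ be connected and distance-regular, with diameter $D\ge1$. We use the
following standard property~\cite[Section~4.1]{BCN}: the number of vertices at
given distances from two vertices depends only on the distance between those
two. In particular, for $x\sim x'$, the number $t_i$ of vertices $z$ with
$d(x,z)=i$ and $d(x',z)=i+1$ does not depend on the edge. We have $t_D=0$, and
$t_i>0$ for $i<D$.

For $0\le j\le D$ let $N_j=\sum_{i\le j}n_iq^i$. Define the \emph{truncated}
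channel $E^j$ by $E^j_{x,z}=q^{d(x,z)}/N_j$ if $d(x,z)\le j$, and
$E^j_{x,z}=0$ otherwise. For $x\sim x'$, the difference
$E^j_{x,z}-e^\epsilon E^j_{x',z}$ is positive only when $d(x,z)=j$ and
$d(x',z)=j+1$. So $E^j$ is $(\epsilon,\delta_j)$-d.p.\ and has utility $U_j$,
where
\[
\delta_j=\frac{t_jq^j}{N_j},\qquad U_j=\frac1{N_j}\sum_{i\le j}n_iq^ig_i .
\]

\begin{theorem}\label{thm:gain}
Let $G$ be connected and distance-regular, and let $g$ be nonincreasing. The
maximum utility of an $(\epsilon,\delta)$-d.p.\ channel for the uniform prior
is
\begin{equation}\label{eq:gain}
\max\Bigl\{\sum_j\beta_jU_j\ :\ \beta\ge0,\ \sum_j\beta_j=1,\
\sum_j\beta_j\delta_j\le\delta\Bigr\}.
\end{equation}
It is attained by a mixture of at most two truncated channels. For $\delta=0$,
the channel $E^D$ is optimal for all such $g$ simultaneously.
\end{theorem}

\begin{proof}
The channel $\sum_j\beta_jE^j$ attains (\ref{eq:gain}), and a basic optimal
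solution $\beta$ has at most two nonzero entries. For $\delta=0$ the only
feasible $\beta$ is concentrated on $j=D$.

By duality, (\ref{eq:gain}) equals $a+s\delta$ for some $a\in\mathbb R$ and
$s\ge0$ such that $U_j\le a+s\delta_j$ for all $j$. Let $M$ be
$(\epsilon,\delta)$-d.p., and let $p_i$ be the average of $M_{x,z}$ over the
pairs at distance $i$. Then $\sum_in_ip_i=1$ and
$\mathcal U(M)=\sum_in_ig_ip_i$. We claim that
\begin{equation}\label{eq:radial}
\sum_{i<D}t_i\,(p_i-e^\epsilon p_{i+1})_+\le\delta .
\end{equation}
Indeed, for $x\sim x'$ let $B_i$ be the set of $z$ with $d(x,z)=i$ and
$d(x',z)=i+1$. Among the triples $(x,x',z)$ with $z\in B_i$, all the pairs
$(x,z)$ at distance $i$ occur equally often, and so do all the pairs $(x',z)$
at distance $i+1$. Hence the averages of $M_x(B_i)$ and $M_{x'}(B_i)$ over the
ordered edges are $t_ip_i$ and $t_ip_{i+1}$. To get (\ref{eq:radial}), apply
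privacy to the union of the $B_i$ with $p_i>e^\epsilon p_{i+1}$, and average
over the ordered edges.

Now put $r_i=p_i/q^i\ge0$, $h_i=n_iq^i(g_i-a)$ and
\[
H_j=\sum_{i\le j}h_i=N_j(U_j-a)\le s\,t_jq^j .
\]
Since $t_D=0$, there is a least index $J$ with $H_J\le0$. As $g$ is
nonincreasing, $g_J\le U_J\le a$, and so $h_i\le0$ for $i\ge J$. Summing by
parts,
\[
\mathcal U(M)-a=\sum_ih_ir_i\le\sum_{i\le J}h_ir_i
=H_Jr_J+\sum_{j<J}H_j(r_j-r_{j+1}).
\]
The first term is at most $0$. For $j<J$ we have $0<H_j\le s\,t_jq^j$ and
$q^j(r_j-r_{j+1})=p_j-e^\epsilon p_{j+1}$. By (\ref{eq:radial}), the right side
is therefore at most $s\delta$. \qed
\end{proof}

\begin{example}
For a counting query with $n$ possible answers, the graph is a path. By
Proposition~\ref{prop:tau}(iii) and Theorem~\ref{thm:main}(c), the optimal
binary utility for the uniform prior is
\[
\delta+(1-\delta)\,\frac{1+(n-1)\tanh(\epsilon/2)}{n}.
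\]
For the identity query on $K_v^u$ we have $t_j=\binom{u-1}{j}(v-1)^j$. Take
$g_i=1$ for $i\le r$ and $g_i=0$ for $i>r$. Then (\ref{eq:gain}) is the largest
probability with which an $(\epsilon,\delta)$-d.p.\ mechanism lets an observer
reconstruct a uniformly random database with at most $r$ wrong entries.
\end{example}

\section{Related work}

The bound (\ref{eq:old}) is due to Alvim et al.~\cite{AACP}; see also the
journal version~\cite{AACDP}. Barthe and K\"opf~\cite{BK} independently
studied the min-entropy leakage of private mechanisms on databases.

The closest later work is that of ElSalamouny, Chatzikokolakis and
Palamidessi~\cite{ECP13,ECP14}. They introduced regular priors and the
tight-constraints mechanism $w_z\Phi_{x,z}$, which exists exactly on balanced
graphs. They proved the bound $|y|$ for $\pi=\Phi y$, and the case $\delta=0$
of Theorem~\ref{thm:main}(c). The upper bound in Theorem~\ref{thm:main}(a) is
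a small extension of their argument, and is also a fractional form of the
packing bounds of Hardt and Talwar~\cite{HT}. What is new in
Theorem~\ref{thm:main} is the converse for all graphs and priors, whose
constant is optimal, and the treatment of $\delta>0$.

Edwards, Rubinstein, Zhang and Zhou~\cite{ERZZ} bound the leakage on an
arbitrary graph by $\log_2\sum_te^{\epsilon d_t}$, where the $d_t$ are the
diameters of the components. This is the value of one particular cover, namely
the mass $e^{\epsilon d_t}$ at one vertex of each component, so it is never
smaller than $\log_2\kappa(G)$. On a path it is linear in $n$, whereas the
leakage is logarithmic. Linear programs over all channels are used by Ghosh,
Roughgarden and Sundararajan~\cite{GRS} for utility, and by Fernandes, McIver,
Palamidessi and Ding~\cite{FMPD} for capacity.

A solution of $\Phi w=\one$ is a weighting in Leinster's theory of
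magnitude~\cite{Leinster}, where the formula for trees is known. For $q=1/2$,
the program defining $\kappa$ is, up to normalization, that of fractional
porous exponential domination~\cite{HJR}. Applying privacy both to an event
and to its complement, as in Theorem~\ref{thm:sharp}, is the basis of the
optimal two-outcome mechanisms of~\cite{DMS}.

For $\delta>0$, optima of the form $\delta+(1-\delta)\alpha$ appear for
categorical data in Holohan, Leith and Mason~\cite{HLM}, and for counting
queries in Rassouli and Varasteh~\cite{RV}. Theorem~\ref{thm:gain} has
precedents for $\delta=0$. Ald\`a and Simon~\cite{AS} prove that the
exponential mechanism minimizes the average error under regularity conditions
on the graph. Steinke, Nasr and Jagielski~\cite{SNJ} show that randomized
response is extremal for the number of correctly guessed bits, and they also
give upper bounds for $\delta>0$. Truncated exponential noise on the line is
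studied in~\cite{GDGK}.

McGregor et al.~\cite{MMPRTV} bound the Shannon leakage of $\epsilon$-d.p.\
mechanisms by $O(\epsilon u)$. Theorem~\ref{thm:shannon} determines the exact
coefficient of $u$. The idea of attaching an output to each word of a
well-separated code, used in Lemma~\ref{lem:code}, occurs in De's
proof~\cite{De} that no comparable bound holds for $\delta>0$.

\section{Conclusion and future work}

For pure differential privacy, the covering number $\tau$ extends the bound
of~\cite{AACP} to all graphs and priors. It is tight up to the factor
$1+e^{-\epsilon}$, and that factor is optimal. For
$(\epsilon,\delta)$-differential privacy we obtained the exact optimum for
balanced graphs with regular priors, and the worst-case optimum on every graph
up to the same factor.

We have not determined $\Opt_{\epsilon,\delta}(\pi)$ up to a constant factor
when $\delta>0$ and the graph and prior are arbitrary.
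Proposition~\ref{prop:fail} shows that $\delta+(1-\delta)\tau(\pi)$ is not the
answer. It would also be interesting to find the true size of the error term
in Theorem~\ref{thm:shannon}, and to extend Theorem~\ref{thm:gain} beyond
distance-regular graphs.

\end{document}
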